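\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\Gc}{\Gamma_{\rm cusp}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\e}{\epsilon}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Light-Cone Sum Rules with the $B$-Meson\\[1mm]
Distribution Amplitude at Next-to-Next-to-Leading Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The complete $O(\alpha_s^2)$ correction is obtained for the leading-twist part of the $B$-meson light-cone sum rules for the transverse $B\to\rho,K^*$ form factors, and for the $B\to\pi,K$ form factors with a pseudoscalar interpolating current. The missing ingredient was the two-loop jet function at nonzero virtuality of the light-quark current. We show that its dependence on this virtuality follows from a conformal Ward identity in HQET, and we give it in closed form in Mellin space. At zero virtuality the result reproduces the two-loop jet function of $B\to\gamma\ell\nu$, which is not used in the derivation.
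\end{abstract}

\section{Introduction}

The interpretation of semileptonic and rare $B$ decays is limited by our knowledge of the $B\to P,V$ form factors, with $P=\pi,K$ and $V=\rho,K^*$. At large recoil these can be calculated from light-cone sum rules (LCSR) in which the light meson is interpolated by a current and the $B$ meson is described by its distribution amplitudes (DA's). The method was introduced in \cite{KMO1,DFH}. Khodjamirian, Mannel and Offen \cite{KMO} developed it into a set of $B\to P,V$ sum rules at zeroth order in $\alpha_s$, and left the radiative corrections open.

Since then, higher-twist terms have been added at tree level \cite{HT}, and next-to-leading-order (NLO) corrections have been calculated \cite{DFH,NLO}. The most recent applications remain at this order \cite{f2}. At next-to-next-to-leading order (NNLO) the only result we know of is the $O(\alpha_s^2\beta_0)$ part of the $B\to\pi$ sum rule \cite{beta0}.

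The hard coefficients needed at NNLO are available \cite{hard}. The obstacle is the jet function, which describes virtualities of order $m_b\Lambda_{QCD}$. For a real photon, $p^2=0$, it is known at two \cite{LN} and three loops \cite{N3LO,LTW}. A sum rule, however, requires the discontinuity in the virtuality $p^2$ of the current. The dependence on $p^2$ has been calculated at one loop \cite{Wang}, which is also the accuracy of present studies of the $B\to\gamma^*$ transition \cite{BBJW,fourl,Eucl}.

In this paper we determine the two-loop jet function for all $p^2$, with all colour structures. We do so for the transverse vector current, which yields the sum rules of \cite{KMO} for $V$, $A_1$ and $T_1$, and for the pseudoscalar density. The new step is a recurrence relation between the Mellin moments of the jet function. It holds to all orders at the conformal point of QCD in noninteger dimension, and its boundary condition at large moments is a product of known quantities.

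We build on several earlier ideas. The role of the special conformal generator for the $B$-meson DA was recognized in \cite{BM,BJM}. Its two-loop correction follows from the light-quark result of \cite{BMMS} by the reduction used in \cite{JSWW}. These papers apply the generator to evolution kernels. The use of the conformal point for coefficient functions, and the way back to four dimensions, are taken from the treatment of Compton scattering in \cite{DVCS} (see also \cite{Shi}). We take leading-power factorization and conformal invariance at the critical coupling \cite{crit} as established.

Our result does not cover the axial-vector and longitudinal vector interpolating currents. Their sum rules contain the DA $\phi_-^B$, which mixes with a three-particle DA \cite{DGO}. We also do not attempt a numerical analysis of the form factors.

The correlation function is defined in section 2. In section 3 the sum rules are expressed through the moments of the jet function. The recurrence relation is derived and solved in section 4, and the heavy-mass limit is examined in section 5. Section 6 contains the two-loop result, its checks and a summary. The longer formulae are derived in the Appendix.

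\section{Correlation function}

We consider
\begin{equation}
F_{ib}(p,q)=i\int d^4x\,e^{ip\cdot x}
\langle0|T\{j_i(x),\bar q_1(0)\Gamma_b b(0)\}|\bar B(p+q)\rangle\,,
\qquad j_i=\bar q_2\Gamma_i q_1\,,
\label{corr}
\end{equation}
with $\Gamma_V=\gamma_\perp^\nu$ and $\Gamma_P=i\gamma_5$. The currents $j_i$ are flavour nonsinglets and the light quarks are massless. We may therefore use an anticommuting $\gamma_5$, and $j_P$ has the same corrections as the scalar density.

The $B$-meson velocity is $v=(n+\bar n)/2$, with light-like $n,\bar n$ and $n\cdot\bar n=2$. We choose $p_\perp=0$ and write
\begin{equation}
n\cdot p=E\simeq\frac{m_B^2-q^2}{m_B}\,,\qquad \bar n\cdot p=-w\,,\qquad p^2=-Ew\,.
\end{equation}
For $E\sim m_b$ and $w\sim\Lambda_{QCD}$ the expansion parameter is $\lambda^2=\Lambda_{QCD}/E$. At leading power the correlation function factorizes \cite{fact,Wang,fourl}:
\begin{equation}
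F_{ib}={\cal T}_{ib}\,C_b(E,\mu)\,\frac{\tilde f_B(\mu)m_B}{2}\,G_i(w)\,,\qquad
G_i(w)=\int_0^\infty\! d\omega\,\frac{\phi_+^B(\omega,\mu)}{\omega+w}\,J_i(r,\ell)\,,
\label{fact}
\end{equation}
where
\begin{equation}
r=\frac{\omega}{w}\,,\qquad \ell=\ln\frac{\mu^2}{-p^2}\,,\qquad
{\cal T}_{ib}=-\frac i4{\rm Tr}\big[\Gamma_i\sla{\bar n}\Gamma_b(1+\sla v)\gamma_5\big]\,.
\end{equation}
Here $\tilde f_B$ is the HQET decay constant, $\phi_+^B$ is the leading-twist DA \cite{GN}, and there is one hard coefficient $C_b$ for each Lorentz structure. All factors are defined in the $\overline{\rm MS}$ scheme.

Both currents couple a large component of the collinear quark field to a small one, so they have the same power counting. The only soft operator at this order is
\begin{equation}
O(t)=\bar q_2(t\bar n)[t\bar n,0]\,\Gamma_i\sla{\bar n}\Gamma_b\,h_v(0)\,.
\end{equation}
There is no external transverse momentum, so its Dirac structure is unique also in $d\neq4$, and no evanescent operators arise.

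The jet function $J_i=1+O(\alpha_s)$ is analytic at $r=0$. We define its moments by
\begin{equation}
\frac{J_i(r,\ell)}{1+r}=\sum_{N=1}^\infty c_i(N,\ell)(-r)^{N-1}\,,\qquad
c_i=1+a_sc_i^{(1)}+a_s^2c_i^{(2)}+\ldots\,,
\label{mom}
\end{equation}
with $a_s=\alpha_s(\mu)/4\pi$. At each order $c_i$ is a polynomial in $\ell$. The moments found below are analytic for ${\rm Re}\,N>0$ and grow only logarithmically. The series (\ref{mom}) is then continued to all $|\arg r|<\pi$ by
\begin{equation}
\frac{J_i(r,\ell)}{1+r}=\int\frac{dN}{2\pi i}\,\frac{\pi}{\sin\pi N}\,r^{N-1}c_i(N,\ell)\,,
\label{MB}
\end{equation}
where the contour runs upwards in the strip $0<{\rm Re}\,N<1$.

\section{Derivation of LCSR}

Inserting Eq.~(\ref{MB}) in Eq.~(\ref{fact}) gives
\begin{equation}
G_i(w)=\int\frac{dN}{2\pi i}\frac{\pi\,\hat\phi(N)}{\sin\pi N}\,w^{-N}c_i(N,\ell)\,,\qquad
\hat\phi(N)=\int_0^\infty\! d\omega\,\omega^{N-1}\phi^B_+(\omega,\mu)\,.
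\end{equation}
On the contour $\hat\phi(N)$ exists even in the presence of the radiative tail of the DA. For the exponential model of \cite{GN}, $\hat\phi(N)=\Gamma(N+1)\lambda_B^{N-1}$.

The two sides of the cut at $p^2=E\omega'>0$ correspond to $w=\omega'e^{\mp i\pi}$ and $\ell=\ell'\pm i\pi$, where $\ell'=\ln(\mu^2/E\omega')$. Taking the difference, we obtain the dispersion representation
\begin{equation}
G_i(w)=\int_0^\infty\! d\omega'\,\frac{\phi_i^{\rm eff}(\omega')}{\omega'+w}\,,\qquad
\phi_i^{\rm eff}(\omega')=\int\frac{dN}{2\pi i}\,\hat\phi(N)\,\omega'^{-N}\rho_i(N,\ell')\,,
\label{eff}
\end{equation}
with
\begin{align}
\rho_i&=\frac{\sin\pi(N+\partial)}{\sin\pi N}\,c_i\nonumber\\
&=\Big[1-\frac{\pi^2}{2}\partial^2+\frac{\pi^4}{24}\partial^4
+\pi\cot\pi N\Big(\partial-\frac{\pi^2}{6}\partial^3\Big)\Big]c_i+O(a_s^3)\,.
\label{rho}
\end{align}
Throughout, $\partial$ is the derivative with respect to the logarithmic argument. Functions of $\partial$ are defined by their Taylor series, which terminate at each order in $a_s$.

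On the hadronic side, take $\Gamma_b=\gamma_\perp^\mu\gamma_5$ as an example. Then ${\cal T}_{Vb}=-ig_\perp^{\mu\nu}$, and the vector meson contributes
\[
F_{Vb}=-ig_\perp^{\mu\nu}\,\frac{m_Vf_V(m_B+m_V)A_1(q^2)}{m_V^2-p^2}+\ldots
\]
We assume quark-hadron duality above a threshold $s_0^i$ and apply the Borel transformation in $p^2$. Treating the other weak currents in the same way, we find
\begin{gather}
\frac{m_B}{m_B+m_V}V=\frac{m_B+m_V}{E}A_1=C_V\,\xi_V\,,\qquad
T_1=\frac{m_B}{E}T_2=C_{T_1}\xi_V\,,\nonumber\\
f^+=C_{f^+}\xi_P\,,\qquad \frac{m_B}{E}f^0=C_{f^0}\xi_P\,,\qquad
\frac{m_B}{m_B+m_P}f^T=C_{f^T}\xi_P\,,
\label{ff}
\end{gather}
where
\begin{equation}
\xi_i(E,\mu)=\frac{\tilde f_B(\mu)\,m_B}{2R_i}\int_0^{s_0^i/E}\!d\omega'\,
e^{(m_i^2-E\omega')/M^2}\,\phi_i^{\rm eff}(\omega')\,.
\label{SR}
\end{equation}
The couplings are $R_V=m_Vf_V$ and $R_P=f_P\mu_P(\mu)$, with $\mu_P=m_P^2/(m_{q_1}+m_{q_2})$ finite in the chiral limit. At tree level $\phi_i^{\rm eff}=\phi_+^B$, and one recovers the leading-power $\phi_+^B$ terms of the sum rules for $V$, $A_1$ and $T_1$ in \cite{KMO}.

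The $\xi_i$ are the soft form factors of the effective theory. The spectator-scattering terms involve light-meson DA's of chirality opposite to that of $j_i$ and do not appear in Eq.~(\ref{fact}). They are known separately to $O(\alpha_s^2)$ \cite{BY}. Since $C_b$ and $\tilde f_B/f_B$ are known at two loops \cite{hard}, Eqs.~(\ref{ff}) and (\ref{SR}) become NNLO sum rules once $c_i^{(2)}$ is given.

\section{Jet function from conformal symmetry in HQET}

The jet function does not depend on $m_b$. To find it we may replace $b$ by $h_v$ in Eq.~(\ref{corr}), which changes only the hard coefficient. We work in $d=4-2\e$ dimensions at the critical point,
\begin{equation}
\e=-\beta_0a_s-\beta_1a_s^2-\ldots\,,\qquad \beta_0=\tfrac{11}{3}C_A-\tfrac23n_f\,,
\label{crit}
\end{equation}
and denote the renormalized moments at this point by $c_i^*$. The current $j_i$ is a conformal primary of dimension $\Delta_i=3-2\e+\gamma_i$. Here $\gamma_V=0$ and $\gamma_P=-\gamma_m$, where $\gamma_m=6C_Fa_s+\gamma_m^{(2)}a_s^2+\ldots$ is the mass anomalous dimension.

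The special conformal transformation along $v$ maps the heavy-quark line onto itself and is a symmetry of HQET \cite{BM,BJM}. It leaves the local current $\bar q_1\Gamma_bh_v(0)$ invariant. On $O(t)$ it acts through an integral operator ${\cal K}$ that raises the power of $t$ by one:
\begin{equation}
{\cal K}\,t^{N-1}=\kappa(N)\,t^N\,,\qquad \kappa(N)=N+1-\e+a_sk_1(N)+a_s^2k_2(N)+\ldots
\label{kappa}
\end{equation}
The functions $k_{1,2}$ are given in the Appendix. We now apply this transformation to both sides of the factorization formula.

Let $\Pi(x)=T\{j_i(x),\bar q_1\Gamma_bh_v(0)\}$ and $x=t\bar n+zn+x_\perp$, so that $x^2=4tz-{\bf x}^2$ and $p\cdot x=Ez-wt$. The relevant region is $z/t\sim{\bf x}^2/t^2\sim\lambda^2$. We integrate over all coordinates except $t$. Up to a $t$-independent factor, the operator form of Eq.~(\ref{fact}) for $t>0$ is the light-ray expansion
\begin{equation}
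{\cal F}(t)\equiv\int dz\,d^{d-2}{\bf x}\;e^{iEz}\,\Pi(x)=\int_0^1du\;{\cal C}(u,L)\,O(ut)\,,
\qquad L=\ln\frac{i\mu^2t}{E}\,.
\label{pos}
\end{equation}
Define $\tilde c(N,L)=\int_0^1du\,u^{N-1}{\cal C}(u,L)$. The remaining integration is done with $i\int_0^\infty dt\,e^{-iwt}(it)^{\alpha-1}=\Gamma(\alpha)w^{-\alpha}$, and gives
\begin{equation}
c_i^*(N,\ell)=\frac{\Gamma(N+\partial)}{\Gamma(N)}\,\tilde c(N,\ell)\,.
\label{ct}
\end{equation}

The transformation is generated by the vector field $(v\cdot x)x^\mu-\frac12x^2v^\mu$. Only $j_i(x)$ varies, so that
\begin{equation}
\delta\Pi=\Big[t^2\partial_t+t\,({\bf x}\cdot\partial_{\bf x}+\Delta_i)+\tfrac14{\bf x}^2\partial_z\Big]\Pi
+(t\leftrightarrow z)+\mbox{spin term}\,.
\label{WI}
\end{equation}
The terms with $t\leftrightarrow z$ are of relative order $\lambda^2$. The spin term is absent for $j_P$. For $j_V$ it has two parts. The first is a boost in the $(n,\bar n)$ plane, under which $j_V$ is invariant. The second is $x_\perp^\nu$ times a longitudinal component of the vector current. The longitudinal correlation function is of the same order as the transverse one \cite{DFH,fourl}, so this part is suppressed by $\lambda$. Only the square bracket survives.

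The only vectors in $\Pi$ are $x$ and $v$. Moreover $v\cdot x\simeq t$, and the light-like direction selected by $x$ differs from $\bar n$ by $O(\lambda)$. At leading power, therefore, $\Pi=f(t,x^2)$. The shift $z\to z+{\bf x}^2/4t$ makes the transverse integral in Eq.~(\ref{pos}) Gaussian:
\begin{equation}
{\cal F}(t)=\Big(\frac{4\pi it}{E}\Big)^{1-\e}\int dz\,e^{iEz}f(t,4tz)\,.
\end{equation}
The bracket in Eq.~(\ref{WI}) maps functions of $t$ and $x^2$ to functions of the same variables. On $f(t,4tz)$ it acts as $t^2\partial_t+\Delta_it$ at fixed $z$. Commuting it with the factor $t^{1-\e}$, we obtain
\begin{equation}
\delta{\cal F}=\big[t^2\partial_t+(1+\nu_i)\,t\big]{\cal F}\,,\qquad \nu_i=1-\e+\gamma_i\,.
\label{dF}
\end{equation}
This generator has no anomalous nonlocal part, because ${\cal F}$ is built from two local primary operators.

On the right-hand side of Eq.~(\ref{pos}) the transformation replaces $O$ by ${\cal K}O$. The omitted higher-twist terms have power-suppressed coefficients, which a transformation of the operators does not change. Hence the kernels satisfy
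\[
[t^2\partial_t+(1+\nu_i)t]\;{\cal C}={\cal C}\,{\cal K}\,.
\]
Acting on $t^{N-1}$ gives the recurrence relation
\begin{equation}
\kappa(N)\,\tilde c(N+1,L)=(N+\nu_i+\partial)\,\tilde c(N,L)\,.
\label{rec}
\end{equation}

To solve it, we introduce a function that does not depend on the current,
\begin{equation}
\frac{U(N+1)}{U(N)}=\frac{N+1-\e}{\kappa(N)}\,,\qquad U(0)=1\,,\qquad
\ln U=a_su_1+a_s^2u_2+\ldots
\label{Udef}
\end{equation}
Equations (\ref{ct}) and (\ref{rec}) then imply
\begin{equation}
\boxed{\;c_i^*(N,\ell)=U(N)\,
\frac{\Gamma(N+\partial)\,\Gamma(N+\nu_i+\partial)}{\Gamma(N)\,\Gamma(N+1-\e)}\;
e^{\gamma_E(2\partial+\gamma_i)}\,{\cal J}_i(\ell)\;}
\label{main}
\end{equation}
with an $N$-independent function ${\cal J}_i$. Indeed, the operator in front of ${\cal J}_i$ is invertible on polynomials. The case $N=1$ therefore defines ${\cal J}_i$, and all higher $N$ follow by induction. By Carlson's theorem, the continuation to complex $N$ with logarithmic growth is unique. The product of Gamma functions is the Mellin transform of a Bessel function, so ${\cal J}_i$ is a jet function in a dual space of the type introduced in \cite{dual,BM}.

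We fix ${\cal J}_i$ from the limit $N\to\infty$, which probes $r\to-1$. Let $k=\omega n/2$ be the spectator momentum. In this limit $(p-k)^2=(1+r)p^2$ is much smaller than $p^2$. The current $j_i$ then acts as a hard vertex between the on-shell spectator and a jet of small mass. It is matched onto a two-jet operator, with the infrared-subtracted quark form factor $H_i(\ell)$ as coefficient. Both collinear Wilson lines point along $n$, so the jet is described by the gauge-invariant quark propagator of \cite{BN}. Soft loops and loops collinear to $k$ are scaleless, since $k^2=n\cdot k=0$.

This is the threshold factorization of deep-inelastic scattering \cite{BNP}, with one hard vertex in place of two (for Compton amplitudes see \cite{Sch}). With $S_1=S_1(N)\simeq\ln N+\gamma_E$, it reads
\begin{equation}
c_i(N,\ell)\ \longrightarrow\ H_i(\ell)\;\tilde j(\ell+S_1)\,,
\label{thr}
\end{equation}
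where $\tilde j$ is the Laplace-transformed inclusive jet function. Our logarithms have the opposite sign to those of \cite{BNP}.

At the critical point the coupling does not run, and the evolution equations of \cite{BNP} integrate to
\begin{align}
\ln H_i(\ell)&=-\tfrac14\Gc\,\ell^2-\big(B+g+\tfrac12\gamma_i\big)\ell+{\rm const}\,,\nonumber\\
\ln\tilde j(L)&=\tfrac12\Gc L^2+(B+2g)L+{\rm const}\,.
\end{align}
Here $\Gc=4C_Fa_s(1+Ka_s+\ldots)$ with $K=C_A(\frac43-2\zeta_2)+\frac53\beta_0$. In the notation of \cite{BNP},
\[
B=\gamma^J-\gamma^V=3C_Fa_s+B_2a_s^2+\ldots\,,\qquad
g=\tfrac12\gamma^V-\gamma^J=g_2a_s^2+\ldots
\]
At large $N$, Eq.~(\ref{main}) tends to $U(N)\,e^{\gamma_iS_1}{\cal J}_i(\ell+2S_1)$. Comparison with Eq.~(\ref{thr}) gives
\begin{align}
\ln{\cal J}_i(L)&=\tfrac14\Gc L^2+\big(g-\tfrac12\gamma_i\big)L+n_i\,,\label{calJ}\\
\ln U(N)&\longrightarrow-\tfrac12\Gc S_1^2+BS_1+u_\infty\,,\label{Uinf}
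\end{align}
where $n_i+u_\infty$ is the constant term of $\ln(H_i\tilde j)$ at the critical point. Equation (\ref{Uinf}) also fixes the additive constant in the generator:
\begin{equation}
\kappa(N)-(N+1-\e)\ \longrightarrow\ \Gc S_1-B\,.
\label{kinf}
\end{equation}

It remains to return to four dimensions. Minimal subtraction removes only poles, so at $\e\neq0$ the renormalized moments are
\[
1+a_s\big[c_i^{(1)}+\e\,C_Fe_i+O(\e^2)\big]+a_s^2\big[c_i^{(2)}+O(\e)\big]+\ldots
\]
Here $C_Fe_i(N,\ell)$ is the $O(\e)$ coefficient of the bare one-loop moment, calculated in the Appendix. Substituting Eq.~(\ref{crit}), we find the moments in four-dimensional QCD:
\begin{equation}
c_i(N,\ell)=c_i^*(N,\ell)+a_s^2\,\beta_0C_F\,e_i(N,\ell)+O(a_s^3)\,.
\label{d4}
\end{equation}

\section{Heavy-mass limit of LCSR}

For $m_b\to\infty$ at fixed $s_0^i$, the sum rule (\ref{SR}) probes $\omega'\to0$. This limit is governed by the first singularity to the left of the contour in Eq.~(\ref{eff}). Separate terms of Eq.~(\ref{rho}) have poles at $N=0$. If they survived, the radiative corrections would be enhanced by a power of $m_b$.

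These poles cancel. From Eq.~(\ref{main}) and the reflection formula,
\begin{equation}
\rho_i^*(N,\ell')=U(N)\,
\frac{\Gamma(1-N)\,\Gamma(N+\nu_i+\partial)}{\Gamma(1-N-\partial)\,\Gamma(N+1-\e)}\;
e^{\gamma_E(2\partial+\gamma_i)}{\cal J}_i(\ell')\,.
\label{rhostar}
\end{equation}
With $u_{1,2}$ from the Appendix, this is regular for $-1<{\rm Re}\,N<1$. The same holds for the contribution of $e_i$, because both terms in Eq.~(\ref{bare}) vanish at $N=0$ for fixed $\e$. Thus $\phi_+^B\sim\omega$ implies $\phi_i^{\rm eff}\sim\omega'$ up to logarithms. The $m_b^{-3/2}$ scaling found at tree level in \cite{KMO} persists at NNLO.

The logarithms come from $\eta=N+1\to0$. There $S_k\simeq-1/\eta^k$, the nested sums are less singular, and
\[
\ln U\simeq-\frac{2C_Fa_s}{\eta^2}-\frac{6C_F^2a_s^2}{\eta^4}\,,\qquad
\rho_i\simeq U\,\frac{\eta}{\eta+\partial}\,e^{C_Fa_s\ell'^2}\,.
\]
Take a DA that is linear at the origin at the scale $\mu^2=E\lambda_B$. Then $\hat\phi\simeq\phi_+^{B\prime}(0)\lambda_B^\eta/\eta$ and $\ell'=\ln(\lambda_B/\omega')$. The residue at $\eta=0$ gives the leading logarithms for both currents:
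\begin{equation}
\phi_i^{\rm eff}(\omega')\simeq\omega'\phi_+^{B\prime}(0)
\Big[1-C_Fa_s\ln^2\frac{\lambda_B}{\omega'}-\frac23C_F^2a_s^2\ln^4\frac{\lambda_B}{\omega'}\Big]\,.
\end{equation}
These statements concern the leading twist. Higher-twist DA's are power suppressed in the correlation function, but can enter the sum rule with the same power of $m_b$ \cite{KMO}. Their contributions \cite{KMO,HT} must be added in applications.

\section{Two-loop results}

We use the harmonic sums $S_{a,b,\ldots}(N)=\sum_{k=1}^NS_{b,\ldots}(k)/k^a$ with their standard continuation to complex $N$. We set $\delta_V=0$, $\delta_P=1$, and
\begin{gather}
T=\zeta_2-S_2\,,\qquad T'=2(S_3-\zeta_3)\,,\qquad
\sigma_1=2S_1-\frac1N\,,\qquad \sigma_{k+1}=\frac{d\sigma_k}{dN}\,,\nonumber\\
y=\ell+\sigma_1\,,\qquad Y=2y+3\delta_i\,.
\end{gather}
At zeroth order in $a_s$ the differential operator in Eq.~(\ref{main}) is $\exp\sum_k\sigma_k\partial^k/k!$. At the next order $\nu_i-1=a_s(\beta_0-6\delta_iC_F)$. Expanding Eqs.~(\ref{main}), (\ref{calJ}) and (\ref{d4}), we obtain
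\begin{align}
c_i^{(1)}={}&u_1+C_F\Big[y^2+\sigma_2-1-\zeta_2+3\delta_i\,(y-2S_1+2)\Big]\,,
\label{c1}\\[1mm]
c_i^{(2)}={}&\tfrac12\big[c_i^{(1)}\big]^2+u_2+n_i^{(2)}+g_2\,y+C_FK\,(y^2+\sigma_2)+\beta_0C_F\,e_i
\nonumber\\
&+C_F^2\Big[\tfrac12Y^2\sigma_2+Y\sigma_3+\tfrac12\sigma_4+\sigma_2^2\Big]
+C_F(\beta_0-6\delta_iC_F)\,(YT+T')\nonumber\\
&+\delta_i\Big[\gamma_m^{(2)}\big(\tfrac12y-S_1\big)+6C_F(3C_F-\beta_0)\,T\Big]\,.
\label{c2}
\end{align}
The functions $u_1$, $u_2$ and $e_i$ are given by Eqs.~(\ref{u1}), (\ref{u2}) and (\ref{bare}), and the constants are listed in Table~1. Equation (\ref{c2}), inserted in Eqs.~(\ref{eff})--(\ref{SR}), completes the NNLO sum rules.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.45}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|}
\hline
&$C_F^2$&$C_FC_A$&$C_F\beta_0$\\ \hline
$B_2$&$\frac32-12\zeta_2+24\zeta_3$&$1-12\zeta_3$&$\frac12+4\zeta_2$\\
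$g_2$&$0$&$\frac{32}9-14\zeta_3$&$\frac{28}9-\zeta_2$\\
$\gamma_m^{(2)}$&$3$&$14$&$5$\\
$\theta_V$&$1+\frac{17}2\zeta_2-36\zeta_3+19\zeta_4$&
$\frac{95}{27}-\frac{20}3\zeta_2+18\zeta_3+\frac72\zeta_4$&
$-\frac7{54}-\frac{31}3\zeta_2-\frac13\zeta_3$\\
$\theta_P-\theta_V$&$\frac{33}8-13\zeta_2$&$\frac{209}{12}+2\zeta_2-18\zeta_3$&$\frac{365}{24}+3\zeta_2$\\ \hline
$u_\infty^{(2)}$&$\frac{23}2\zeta_2-3\zeta_3-\frac{31}2\zeta_4$&$-4\zeta_2+25\zeta_4$&$-8\zeta_2+\zeta_3$\\
$n_V^{(2)}$&$1-3\zeta_2-33\zeta_3+\frac{69}2\zeta_4$&
$\frac{95}{27}-\frac83\zeta_2+18\zeta_3-\frac{43}2\zeta_4$&
$\frac{101}{54}-\frac56\zeta_2+2\zeta_3$\\
$n_P^{(2)}-n_V^{(2)}$&$\frac{33}8-13\zeta_2$&$\frac{209}{12}+2\zeta_2-18\zeta_3$&$\frac{77}{24}+\frac92\zeta_2$\\ \hline
\end{tabular}
\caption{\it Two-loop constants, with $n_f$ eliminated in favour of $\beta_0$. The upper block is input from \cite{BN,BNP,scalar}, where $\theta_i$ is the $a_s^2$ coefficient of $\ln[H_i(0)\tilde j(0)]$ in four dimensions. The lower block is derived in the Appendix.}
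\end{table}

We have three checks. First, Eq.~(\ref{c1}) agrees for all $N$ and for both currents with the direct one-loop result (\ref{bare}). For $i=V$ it gives the moments of the jet function of \cite{Wang},
\begin{equation}
J_V=1+a_sC_F\Big[(\ell-l)^2-1-\zeta_2+\frac lr\,(2\ell-l+3)\Big]\,,\qquad l=\ln(1+r)\,.
\end{equation}

Second, the limit $p^2\to0$ must give the real-photon jet function $J_\gamma$. This tests the two-loop result at $N=0$, whereas it was normalized at $N=\infty$. For $r\to\infty$ the integral (\ref{MB}) is given by the pole of $\Gamma(N+\partial)$ in Eq.~(\ref{main}):
\begin{equation}
J_\gamma^*=U(-\partial)\,e^{2\gamma_E\partial}\,
\frac{\Gamma(1+\partial)\,\Gamma(1-\e)}{\Gamma(1-\e-\partial)}\;
{\cal J}_V\Big(\ln\frac{\mu^2}{E\omega}\Big)\,.
\end{equation}
At $\mu^2=E\omega$ the two-loop term of $\ln J_\gamma$ is $n_V^{(2)}$ plus three contributions. The $N^2$ term of $u_1$ gives $-6C_F^2(\zeta_3+\zeta_4)$. The Gamma functions give $2\zeta_3\beta_0C_F$. The last term of Eq.~(\ref{d4}) gives $-(2+\frac{14}3\zeta_3)\beta_0C_F$. Adding half the square of the one-loop term $-C_F(1+\zeta_2)$, we find
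\begin{align}
J_\gamma^{(2)}={}&C_F^2\Big(\frac32-2\zeta_2-39\zeta_3+\frac{119}4\zeta_4\Big)
+C_FC_A\Big(\frac{95}{27}-\frac83\zeta_2+18\zeta_3-\frac{43}2\zeta_4\Big)\nonumber\\
&-C_F\beta_0\Big(\frac7{54}+\frac56\zeta_2+\frac23\zeta_3\Big)\,.
\end{align}
For $N_c=3$ and $n_f=4$ the three terms are $-29.2817$, $-10.0036$ and $-25.5753$, so that
\begin{equation}
J_\gamma=1-3.52658\,a_s-64.8606\,a_s^2\,.
\label{real}
\end{equation}
This agrees with the diagrammatic result \cite{LN} to all digits quoted in Eq.~(15) of \cite{N3LO}.

Third, we consider $N=1$, that is $\omega\ll w$. At $\mu^2=-p^2$, Eq.~(\ref{c2}) gives
\begin{align}
c_V^{(2)}(1,0)={}&C_F^2\Big(15-6\zeta_2-47\zeta_3+\frac{237}4\zeta_4\Big)
+C_FC_A\Big(\frac{128}{27}-\frac53\zeta_2+4\zeta_3-\frac{55}2\zeta_4\Big)\nonumber\\
&+C_F\beta_0\Big(\frac{211}{27}-\frac56\zeta_2-\frac23\zeta_3\Big)\,,\nonumber\\
c_P^{(2)}(1,0)={}&c_V^{(2)}(1,0)+C_F^2\Big(\frac{69}8-7\zeta_2\Big)
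+C_FC_A\Big(\frac{125}{12}+2\zeta_2-18\zeta_3\Big)+\frac{233}{24}C_F\beta_0\,.
\label{N1}
\end{align}
Both $\beta_0$ terms are confirmed in the Appendix by a direct calculation of the quark-loop diagrams.

For $n_f=4$ the jet functions at this point are
\begin{equation}
J_V=1+0.473\,a_s-6.44\,a_s^2\,,\qquad J_P=1+4.473\,a_s+64.57\,a_s^2\,.
\label{local}
\end{equation}
Equations (\ref{real}) and (\ref{local}) both refer to $\mu^2=E(\omega+w)$. With $\alpha_s=0.35$, the two-loop term of $J_V$ is $-0.5\%$ at $r=0$ and $-5.0\%$ at $r=\infty$. The real-photon value is therefore no substitute for the full function.

To summarize, we have obtained the two-loop jet functions of the transverse vector and pseudoscalar currents at arbitrary virtuality. They extend the leading-twist sum rules (\ref{ff}) to NNLO. The function $J_V$ also gives the leading-power transverse $B\to\gamma^*$ form factor at this order \cite{fourl,Eucl}, and the spectral density that enters the soft correction to $B\to\gamma\ell\nu$ \cite{Wang,BBJW}. The uncertainties from $\lambda_B$, higher twists and quark-hadron duality are unaffected. In particular, duality in the pseudoscalar channel needs a separate study before the $B\to P$ sum rule is used for precision work.

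\section*{Appendix}

Below, $\bar x=1-x$ and $W=2S_{2,1}-S_3+S_1T$. Harmonic sums have the argument $N$ unless stated otherwise.

\subsubsection*{Conformal generator}

For a light-ray operator with two light quarks, the generator is known to two loops \cite{BMMS}:
\[
S_+=S_+^{(0)}+(z_1+z_2)\big(-\e+\tfrac12\mathbb H\big)+(z_1-z_2)\Delta_+
+\tfrac14a_s^2\,[\mathbb H^{(2)},z_1+z_2]\,,
\]
where $\mathbb H=a_s\mathbb H^{(1)}+a_s^2\mathbb H^{(2)}$ is the evolution kernel. The nonlocal part of ${\cal K}$ is obtained by dropping all terms that displace the second field \cite{JSWW} and setting $z_1=t$, $z_2=0$. Up to multiples of the identity, the remaining terms are
\begin{align}
\mathbb Hf&=\Gc\int_0^1\!dx\,\frac x{\bar x}\,\big[1+a_sh(x)\big]\big[f(t)-f(xt)\big]\,,\nonumber\\
\Delta_+f&=\int_0^1\!du\int_0^1\!dx\,\varkappa(x)\big[f((1-u\bar x)t)-f(t)\big]\,,
\end{align}
with
\begin{align}
h={}&\ln x\,\Big[\beta_0+2C_F\Big(\ln x-\frac{1+x}{x}\ln\bar x-\frac32\Big)\Big]\,,\nonumber\\
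\varkappa={}&-\frac{\Gc}{2}\frac{x}{\bar x}
+a_s^2C_F\Big(\beta_0\varkappa_\beta+C_F\varkappa_F+\frac{\varkappa_A}{N_c}\Big)\,,\qquad
\varkappa_\beta=-\frac{2x}{\bar x}\ln x\,,\nonumber\\
\varkappa_A={}&\frac{2x(3-x)}{\bar x}\big[\Li(x)-\Li(\bar x)-\zeta_2\big]
-2(1+x)\Big(\ln\bar x+\frac{x}{\bar x}\ln x\Big)+1-2x\,,\nonumber\\
\varkappa_F={}&4x\big[\Li(x)-\zeta_2\big]+\frac{4\bar x^2}{x}\big[\Li(\bar x)-\zeta_2\big]
-\frac{8x}{\bar x}\Li(\bar x)-2\bar x\ln x\ln\bar x\nonumber\\
&-\frac{x(1+x)}{\bar x}\ln^2x+\frac{\bar x^2}{x}\ln^2\bar x
-2\Big(1+\frac1{\bar x}\Big)\ln x-2\Big(1+\frac1x\Big)\ln\bar x+5x-6\,.
\end{align}

We apply these kernels to $f=t^{N-1}$. Up to constants, $\mathbb H$ gives $\Gc[S_1+a_s\hat h(N)]$ with
\[
\hat h(N)=\beta_0T-C_F\Big(3T-4S_1T+\frac{2T}{N}-\frac{2S_1}{N^2}\Big)\,,
\]
and the first term of $\varkappa$ gives $\frac12\Gc(1+1/N)S_1$. Each of the other terms gives
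\[
D_X(N)=\frac1N\sum_{m=1}^N\int_0^1dx\,x^{m-1}\varkappa_X(x)\,.
\]
The required moments are
\begin{multline*}
\int_0^1dx\,x^{N-1}\big\{\ln\bar x,\ \ln^2\bar x,\ \ln x\ln\bar x,\ \Li(x)-\zeta_2,\ \Li(\bar x)\big\}\\
=\Big\{-\frac{S_1}N,\ \frac{S_1^2+S_2}{N},\ \frac{S_1}{N^2}-\frac TN,\ -\frac{S_1}{N^2},\ \frac TN\Big\}\,,
\end{multline*}
and factors $1/\bar x$ are expanded in a geometric series. Summation by parts yields
\begin{align}
D_\beta={}&2T+\frac{2(S_1-S_2)}{N}\,,\nonumber\\
D_A={}&4(W-3\zeta_3)+\frac{2W-S_1}{N}+\frac{2(T+1)}{N+1}+\frac{2S_1}{(N+1)^2}\,,\nonumber\\
D_F={}&4(W+S_1T-3\zeta_3)-6T+\frac{2W+6S_1T+3S_1^2+7S_2-7S_1+2\zeta_2-6\zeta_3}{N}\nonumber\\
&-\frac{S_1^2-3S_2+2S_1}{N^2}+\frac{2T-S_1^2+3S_2-5}{N+1}\,.
\end{align}
These functions and $\hat h$ vanish at $N\to\infty$. Fixing the constants by Eq.~(\ref{kinf}), we obtain
\begin{align}
k_1={}&C_F\Big(4S_1+\frac{2S_1}{N}-3\Big)\,,\nonumber\\
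k_2={}&C_F\Big[K\Big(4S_1+\frac{2S_1}N+\frac1{N+1}\Big)+\hat h(N)+\hat h(N+1)\nonumber\\
&\qquad+\beta_0D_\beta+C_FD_F+\frac{D_A}{N_c}\Big]-B_2\,.
\end{align}
The function $k_1$, including its constant, agrees with the direct calculation in \cite{BJM}.

\subsubsection*{The function $U(N)$}

Expanding Eq.~(\ref{Udef}) gives
\[
u_1(N+1)-u_1(N)=-\frac{k_1}{N+1}\,,\qquad
u_2(N+1)-u_2(N)=-\frac{k_2}{N+1}+\frac{\beta_0k_1+\frac12k_1^2}{(N+1)^2}\,.
\]
The solutions that vanish at $N=0$ are
\begin{align}
u_1&=C_F\Big(3S_1-2S_1^2+\frac{2S_1}N-2\zeta_2\Big)\,,\label{u1}\\
u_2&=B_2S_1+C_F\Big(Kv_K+\beta_0v_\beta+C_Fv_F+\frac{v_A}{N_c}\Big)\,,\label{u2}
\end{align}
where
\begin{align}
v_K={}&-2S_1^2-S_2+\frac{2S_1}N-2\zeta_2\,,\nonumber\\
v_\beta={}&-W-3S_1T-3S_2-\frac{2S_2}N+4\zeta_3\,,\nonumber\\
v_A={}&12S_{2,1,1}-8S_{2,2}-8S_{3,1}+4S_4+4S_1(3\zeta_3-W)\nonumber\\
&+(2S_1^2-2S_2+1)\,T+\frac{2W-S_1}{N}-6\zeta_4\,,\nonumber\\
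v_F={}&12S_{2,1,1}-8S_{2,2}-4S_{3,1}+2S_4+4S_1(3\zeta_3-W-S_1T)+3W+9S_1T\nonumber\\
&+\Big(\frac{21}2-4\zeta_2\Big)S_2+\frac{2W+6S_1T+6S_2-S_1-6\zeta_3}{N}\nonumber\\
&+\frac{3(S_2-S_1^2)}{N^2}+\zeta_2-12\zeta_3-\frac92\zeta_4\,.
\end{align}
The difference equations are verified with the defining recursion of the harmonic sums. The condition at $N=0$ follows from
\[
S_1=\zeta_2N-\zeta_3N^2+\zeta_4N^3+\ldots\,,\quad
S_2=2\zeta_3N-3\zeta_4N^2+\ldots\,,\quad W=3\zeta_4N+\ldots
\]
At $N\to\infty$ one has $W\to3\zeta_3$, $S_{2,1,1}\to3\zeta_4$, $S_{2,2}\to\frac74\zeta_4$ and $S_{3,1}\to\frac54\zeta_4$. Hence
\[
v_K\to-3\zeta_2\,,\quad v_\beta\to\zeta_3-3\zeta_2\,,\quad v_A\to10\zeta_4\,,\quad
v_F\to\tfrac{23}2\zeta_2-3\zeta_3+\tfrac92\zeta_4\,.
\]
With $1/N_c=C_A-2C_F$ this gives $u_\infty^{(2)}$ in Table~1.

\subsubsection*{One-loop and quark-loop diagrams}

We use the Feynman gauge and raise the gluon denominator to the power $1+\tau$. We put $s=\e+\tau$ and omit a common factor $a_sC_Fe^{s\ell}$. The gluon exchange between the Wilson line and the spectator vanishes, because $\sla n$ annihilates the spectator spinor. The quark self-energy and the exchange between the Wilson line and the virtual quark together give
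\[
-\frac{2e^{\e\gamma_E}\Gamma(s)}{\Gamma(1+\tau)}\,(1+r)^{-s}
\int_0^1dx\,x^{-s}\bar x^{1-\e}\Big(1-\e+\frac1x\Big)\,.
\]
The correction to the current vertex is
\[
\frac{e^{\e\gamma_E}\Gamma(s)}{\Gamma(1+\tau)}\int_0^1\!dx\int_0^1\!dz\,
\frac{\bar x^{1+\tau}z^\tau}{{\cal D}^{s}}
\Big\{\frac{(2+\chi_i)^2}{2}-s\chi_i-2s\,\frac{\bar x\,[1-\bar x(1+zr)]}{\cal D}\Big\}\,,
\]
where ${\cal D}=x\bar x(1+zr)$. The contraction of transverse Dirac matrices around $\Gamma_i$ gives $\chi_V=-2\e$ and $\chi_P=2-2\e$. After the $x$-integrations the sum is
\begin{multline}
{\cal B}_i(\tau)=\frac{e^{\e\gamma_E}\Gamma(s)\Gamma(1-s)\Gamma(2-\e)}{\Gamma(1+\tau)\Gamma(3-s-\e)}
\bigg\{2\Big(\frac{2-\e}{s}-2+\e\Big)(1+r)^{-s}\\
+\Big[\frac{(2+\chi_i)^2}2-s\chi_i-4+2\e\Big]I_s+2(2-s-\e)\,I_{1+s}\bigg\}\,,
\label{Btau}
\end{multline}
with $I_s=\int_0^1dz\,z^\tau(1+zr)^{-s}$.

At $\tau=0$ the integrals are elementary. In terms of $Q_N=\Gamma(N+\e)/[\Gamma(N)\Gamma(1+\e)]$, the moments (\ref{mom}) of ${\cal B}_i(0)$ are
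\begin{multline}
e^{\e(\ell+\gamma_E)}\,\frac{\Gamma(1+\e)\Gamma^2(-\e)}{\Gamma(2-2\e)}\,
\Big[\alpha_i\,Q_N+\alpha_i'\,(Q_{N+1}-1)\Big]\\
=\mbox{poles}+\frac{c_i^{(1)}}{C_F}+\e\,e_i(N,\ell)+O(\e^2)\,,
\label{bare}
\end{multline}
where
\begin{gather*}
\alpha_V=2-4\e-\e^2\,,\qquad \alpha_V'=2-\e+2\e^2\,,\\
\alpha_P=(1-\e)(2+\e)\,,\qquad \alpha_P'=2(1-\e)^2\,.
\end{gather*}
Equation (\ref{bare}) defines $e_i$. At large $N$ and $\ell=0$ its constant terms are
\[
e_V^\infty=-2-\tfrac32\zeta_2-\tfrac{10}3\zeta_3\,,\qquad e_P^\infty=e_V^\infty+12-\tfrac32\zeta_2\,.
\]
Equations (\ref{thr})--(\ref{d4}) then give
\begin{equation}
n_i^{(1)}=C_F(6\delta_i-1-\zeta_2)\,,\qquad
n_i^{(2)}=\theta_i-\beta_0C_F\,e_i^\infty-u_\infty^{(2)}\,,
\end{equation}
which completes Table~1.

Finally, the $n_f$-dependent two-loop diagrams are vacuum-polarization insertions. Including the coupling counterterm, the coefficient of $C_F\beta_0$ in $J_i^{(2)}$ at $\ell=0$ is the finite part of
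\[
\frac{6\,e^{\e\gamma_E}\Gamma(\e)\Gamma^2(2-\e)}{\Gamma(4-2\e)}\,{\cal B}_i(\e)-\frac1\e\,{\cal B}_i(0)\,.
\]
At $r=0$ we have $I_s=1/(1+\tau)$, and the two terms give
\begin{align*}
V:&\quad\Big(\frac{373}{27}-\frac{11}6\zeta_2-\frac{16}3\zeta_3\Big)-\Big(6-\zeta_2-\frac{14}3\zeta_3\Big)
=\frac{211}{27}-\frac56\zeta_2-\frac23\zeta_3\,,\\
P-V:&\quad\Big(\frac{377}{24}-\frac32\zeta_2\Big)-\Big(6-\frac32\zeta_2\Big)=\frac{233}{24}\,,
\end{align*}
in agreement with Eq.~(\ref{N1}).

\end{document}
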